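\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{rema}[lem]{Remark}

\newenvironment{proof}{\paragraph*{Proof}}{\hfill$\Box$\par\medskip}

\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\PSL{{\mathrm{PSL}}}
\newcommand\PGL{{\mathrm{PGL}}}
\newcommand\Ig{{\mathrm{Ig}}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PPP{{\mathbb P}}
\newcommand\cX{{\mathcal X}}
\newcommand\cG{{\mathcal G}}

\title{A converse to Igusa's good reduction theorem for modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, with finitely many exceptions, a modular curve has bad stable reduction at every prime dividing its level. The congruence subgroup and the prime are both arbitrary. In particular, only finitely many modular curves have potentially good reduction everywhere. In genus at least $2$, exceptions can occur only at the primes $2$, $3$, $5$, $7$, $13$ and $19$, and the only ones at $19$ are the icosahedral curves of genus $2$. The main tool is a closed formula for the genus of the supersingular part of the special fibre, valid at every level.

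\medskip

AMS 2020 Mathematics Subject Classification 11G18 (primary), 11G20, 14G35 (secondary).
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Igusa, a modular curve of level $N$ has good reduction at all primes not dividing $N$. At a prime dividing $N$ one expects the opposite, and the usual integral models are indeed singular there. This does not settle the matter, since the curve may still acquire a smooth model over a ramified extension. Klein's quartic $X(7)$ does so at $7$.

Edixhoven and Parent~\cite{EP} computed semistable models for the modular curves attached to the maximal subgroups of $\GL_2(\F_p)$. They observed (Remark~4.5 of loc.\ cit.) that the same accident happens to $X_{\mathrm s}^+(13)$ and $X_{\mathrm{ns}}^+(13)$. It has a diophantine use: the determination of the rational points on these curves in~\cite{BDMTV} relies on the resulting vanishing of local heights. For larger levels those heights have to be dealt with, see~\cite{BMV}. One is led to ask how often the accident occurs.

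We show here that it occurs only finitely often, among all congruence subgroups of $\SL_2(\Z)$ and all primes together (Theorem~\ref{finite}). Thus, once the genus is large enough, \emph{the primes of bad stable reduction of a modular curve are exactly the primes dividing its level}. We then locate the exceptions of genus at least $2$ at primes $p\geq 11$ (Theorem~\ref{large}). They are three curves of level $13$, some abelian covers of $X_0(13)$, and the curves attached to $\mathfrak A_5\subset\PSL_2(\F_{19})$. There is no exception at $11$, at $17$, or beyond $19$.

Stable models in prime level are described in~\cite{BW} and~\cite{EP}. In arbitrary level, Weinstein~\cite{We} determined the supersingular components for odd $p$, and Helminck~\cite{He} computed toric ranks in group-theoretic terms. The toric rank does not answer our question, as infinitely many modular jacobians have potentially good reduction everywhere (see~\cite{EP}, Section~3.4). The closest result is that of Padurariu, Park and Voight~\cite{PPV}, who study unexpected primes of good reduction for Atkin--Lehner quotients of modular and Shimura curves of squarefree level.

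Our method is to avoid computing the stable model. We use the Katz--Mazur model, and we determine only the genus hidden in each supersingular point (Theorem~\ref{tube}). That number is local, so it can be found by comparing global genera in a convenient auxiliary level. This passage from global to local is classical for the Lubin--Tate tower, see~\cite{Ca}. The formula implies that a supersingular point without extra automorphisms always contributes to the reduction, which bounds $p$ and the prime-to-$p$ part of the index. The $p$-part is bounded by passing to a limit of subgroups, as in~\cite{CT}.

These results concern reduction only, and they fall short of the problem that motivates~\cite{EP}: we prove nothing about the rational points of $X_{\mathrm{ns}}^+(p)$. (For recent announcements on that problem, see~\cite{Tu}, Section~1.4.) Also, for $p\leq7$ we neither list the exceptions nor bound their genus explicitly.

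\section{The Katz--Mazur model in arbitrary level}
\label{KM}

\subsection{Notation}

Let $p$ be a prime, and write $G=\SL_2(\widehat\Z)=G_p\times G^p$ with $G_p=\SL_2(\Z_p)$. We denote by $\Gamma(N)$ the kernel of reduction mod $N$, in $G$ or in one of its factors according to the context. Throughout, $H$ is an open subgroup of $G$ containing $-1$, and $X_H$ is the corresponding connected modular curve over $\overline\Q$. It has degree $[G:H]$ over the $j$-line. The level of $H$ is divisible by $p$ if and only if $H$ does not contain $G_p$.

Fix an embedding $\overline\Q\subset\C_p$ and put $k=\overline\F_p$. Changing the embedding amounts to conjugating $H$ in $\GL_2(\widehat\Z)$, so our theorems hold at all places above $p$. Call a curve \emph{good} if it has a smooth proper model over the ring of integers of $\C_p$, that is, if it has potentially good reduction. Equivalently, the special fibre of a semistable model has no loops and at most one component of positive genus. A curve dominated by a good curve is good.

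We attach to $H$ the following objects:
$$
K=H\cap G_p,\qquad K^+=\text{the projection of $H$ to $G_p$},\qquad H'=HG_p=G_p\times R,\qquad n'=[G:H'].
$$
By Goursat's lemma, $K$ is normal in $K^+$ and $K^+/K$ is a quotient of $R\subseteq G^p$. If $-1\in K$, we write $X_K$ for $X_{K\times G^p}$. Thus $X_H$ dominates both $X_{K^+}$ and $X_{H'}$.

We shall use two standard facts on these groups (see~\cite{Se}, IV.3.4, for the first).
\begin{itemize}
\item[(G1)] A closed subgroup $K\subseteq G_p$ with $K\Gamma(p^{m+1})\supseteq\Gamma(p^m)$ contains $\Gamma(p^m)$, provided that $m\geq2$, or that $p\geq5$ and $m\geq0$.
\item[(G2)] The group $\SL_2(\Z_\ell)$ is perfect for $\ell\geq5$. The abelianization of $G$ is cyclic of order $12$, generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\end{itemize}

For a line $L\in\PPP^1(\Z_p)$, let $B_L$ be its stabilizer in $G_p$. Let $\chi_L\colon B_L\to\Z_p^\times$ be the character giving the action on $L$, and let $U_L$ be its kernel. For an open subgroup $K\subseteq G_p$ we set
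$$
A_L=\Z_p^\times/\chi_L(K\cap B_L),\qquad \delta_L=\#A_L,\qquad u_L=[U_L:K\cap U_L].
$$
We write $r(K)$ for the number of orbits of $K$ on $\PPP^1(\Z_p)$, and call $K$ \emph{transitive} if $r(K)=1$. Counting double cosets gives
\begin{equation}
\label{index}
\nu:=[G_p:K]=\sum_{L\in K\backslash\PPP^1(\Z_p)}\delta_Lu_L .
\end{equation}

\subsection{Full level structure}

Let $N=p^mM$, with $M\geq3$ prime to $p$. Let $\cX(N)$ be the Katz--Mazur model of the connected curve $X(N)$, over the integers of $\C_p$. Put
$$
V=2g(X(M))-2+\#\{\text{cusps of }X(M)\},
$$
so that $X(M)$ has degree $6V$ over the $j$-line. Here is what we need from~\cite{KM} (10.9.1, 12.4, 12.6, 12.9 and 13.7.6).

\begin{theo}[Igusa, Katz--Mazur]
\label{KatzMazur}
The smooth curve $\cX(M)_k$ has $S=(p-1)V/2$ supersingular points, and exactly one point of $\cX(N)_k$ lies above each of them. Away from those points $\cX(N)$ is smooth, and its cusps are disjoint sections.

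The special fibre $\cX(N)_k$ is a union of smooth irreducible curves $I_L$, indexed by $L\in\PPP^1(\Z/p^m\Z)$, each of which passes through every supersingular point. The group $G$ permutes them through $G_p$, and $B_L$ acts on $I_L$ through $\chi_L$.

Up to a radicial morphism, $I_L\to\cX(M)_k$ is the Igusa cover $\Ig(p^m)$. This cover is Galois with group $(\Z/p^m\Z)^\times$, totally ramified at the supersingular points and \'etale elsewhere. For $m\geq1$ one has
\begin{equation}
\label{igusagenus}
2g(\Ig(p^m))-2+\#\{\text{\rm cusps of }\Ig(p^m)\}=p^m\varphi(p^m)V/2 .
\end{equation}
\end{theo}

\subsection{Quotients}
\label{quotients}

Choose $N$ with $\Gamma(N)\subseteq H$, and put $\cX_H=\cX(N)/H$. This model is smooth away from the supersingular points, because a quotient of a smooth relative curve by a finite group is smooth. Its special fibre is $\cX(N)_k/H$ up to a radicial morphism. Radicial morphisms change neither genera nor branches, and we ignore them from now on.

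The irreducible components of the special fibre will be called \emph{Igusa components}. They correspond to the orbits of $K^+$ on $\PPP^1(\Z_p)$. The supersingular points of $\cX_H$ correspond to those of $\cX_{H'}$, and each lies on every Igusa component.

Let $s$ be a supersingular point, let $\tilde s$ be a point of $\cX(N)$ above it, and let $H_{\tilde s}$ be the stabilizer of $\tilde s$ in $H$. The branches at $s$ are the orbits of $H_{\tilde s}$ on $\PPP^1(\Z_p)$. The group
$$
W_s=H_{\tilde s}/{\pm K\Gamma(N)}
$$
is the stabilizer in $H'/{\pm\Gamma(M)}$ of the image of $\tilde s$ in $\cX(M)_k$. It is therefore a subgroup of $\mathrm{Aut}(E)/\{\pm1\}$, where $E$ is the underlying elliptic curve. We call $s$ \emph{free} if $W_s$ is trivial. This is always the case when $j(E)\neq0,1728$.

Let $\cG$ be the bipartite graph whose vertices are the Igusa components and the supersingular points, and whose edges are the branches. Let $T_s$ be the tube of $s$, that is, the analytic subspace of $X_H$ formed by the points reducing to $s$. Choose a semistable model dominating $\cX_H$. The \emph{genus} $g(T_s)$ is the sum of the genera of its components above $s$, plus the number of independent loops which they form. It depends only on $T_s$. Then
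\begin{equation}
\label{genus}
g(X_H)=\sum_I g(I)+\sum_s g(T_s)+b_1(\cG),
\end{equation}
where $I$ runs through the (normalized) Igusa components. Our test for good reduction is the following immediate consequence of the definitions.

\begin{lem}
\label{test}
If $X_H$ is good, then $\cG$ is a tree, and at most one of the numbers $g(I)$ and $g(T_s)$ is non-zero.
\end{lem}

When $H=K\times G^p$, the Igusa component attached to $L$ is a Galois cover of the $j$-line with group $A_L$. That group is cyclic, being a quotient of $\Z_p^\times/\{\pm1\}$.

\section{Supersingular tubes}

\subsection{Quotients of Igusa curves}

For a character $\psi$ of $\Z_p^\times$ of finite order, let $a(\psi)$ be the least integer $a\geq1$ such that $\psi$ is trivial on $1+p^a\Z_p$. In particular $a(1)=1$.

\begin{lem}
\label{conductor}
Let $A$ be a quotient of $(\Z/p^m\Z)^\times$, and let $I\to\cX(M)_k$ be the corresponding quotient of $\Ig(p^m)$. Then
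$$
2g(I)-2+\#\{\text{\rm cusps of }I\}+S=\frac{(p+1)V}{2}\sum_{\psi\in\widehat A}p^{a(\psi)-1}.
$$
\end{lem}

\begin{proof}
Near a supersingular point, the Igusa cover depends only on the formal group of height $2$ over $k$, which is unique. So $\psi$ has the same Artin conductor $f(\psi)$ at all these points. The conductor-discriminant formula gives
$$
2g(I)-2+\#\{\text{cusps of }I\}=\sum_{\psi\in\widehat A}\bigl(V+Sf(\psi)\bigr).
$$
We have $f(1)=0$, and $f(\psi)=1$ if $\psi\neq1$ and $a(\psi)=1$. As $V+S=(p+1)V/2$, it remains to prove that
\begin{equation}
\label{wild}
V+Sf(\psi)=(p+1)p^{a-1}V/2\qquad\text{when }a(\psi)=a\geq2 .
\end{equation}
Subtracting~(\ref{igusagenus}) in level $p^{a-1}$ from~(\ref{igusagenus}) in level $p^a$, we see that~(\ref{wild}) holds on average over the characters with $a(\psi)=a$. Among those, let $\psi_0$ have the largest conductor. By induction on $a$, we have $f(\psi_0)>f(\eta)$ whenever $a(\eta)<a$. Now for any $\psi$ with $a(\psi)=a$ we can write $\psi_0=\psi^i\eta$ with $a(\eta)<a$. Hence $f(\psi)\geq f(\psi_0)$. So all these conductors are equal, and~(\ref{wild}) follows.
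\end{proof}

For later use, note that~(\ref{wild}) gives $f(\psi)=p+2$ when $a(\psi)=2$.

\subsection{The genus of a tube}

Let $\widetilde T$ be the tube of a supersingular point of $\cX(N)$. As an analytic space with an action of $G_p$, it depends neither on the point nor on $M$. Indeed, by the Serre--Tate theorem, it is a geometric connected component of the deformation space of the formal group of height $2$ with a Drinfeld basis of level $p^m$. The automorphisms of that formal group commute with $G_p$, and they permute the components transitively because the reduced norm is surjective.

It follows that the tube of every free point of $\cX_H$ is isomorphic to $T(K):=\widetilde T/K$. It has $r(K)$ ends, and we denote its genus by $\gamma(K)$. The tube of an arbitrary supersingular point $s$ is $T(K)/W_s$.

\begin{theo}
\label{tube}
For every prime $p$ and every open subgroup $K\subseteq G_p$, of index $\nu$, one has
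\begin{equation}
\label{formula}
(p-1)\bigl(2\gamma(K)-2+r(K)\bigr)=2\nu-(p+1)\sum_{L\in K\backslash\PPP^1(\Z_p)}\ \sum_{\psi\in\widehat{A_L}}p^{a(\psi)-1}.
\end{equation}
\end{theo}

\begin{proof}
Take $H=\pm(K\times\Gamma(M))$, and write $r=r(K)$ and $\gamma=\gamma(K)$. The model $\cX_H$ has $S$ supersingular points, all free. It has $r$ Igusa components, which are the covers of $\cX(M)_k$ with groups $A_L$. So $b_1(\cG)=(S-1)(r-1)$, and~(\ref{genus}) reads
$$
2g(X_H)-2=\sum_I\bigl(2g(I)-2+S\bigr)+S(2\gamma-2+r).
$$
The cusps of $X_H$ reduce bijectively onto those of the Igusa components. Add their number to both sides. The left-hand side becomes $\nu V$, since $X_H\to X(M)$ has degree $\nu$ and is \'etale away from the cusps. By Lemma~\ref{conductor} we obtain
$$
\nu V=\frac{(p+1)V}{2}\sum_L\sum_{\psi\in\widehat{A_L}}p^{a(\psi)-1}+\frac{(p-1)V}{2}(2\gamma-2+r),
$$
and we divide by $V/2$.
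\end{proof}

Suppose that $K\supseteq\Gamma(p)$ and that $K/\Gamma(p)$ has order prime to $p$. Then $u_L=p$ for all $L$, and (\ref{index}) and (\ref{formula}) give
\begin{equation}
\label{tame}
2\gamma(K)-2=\sum_{L\in K\backslash\PPP^1(\F_p)}(\delta_L-1).
\end{equation}
In particular $\gamma(K)\geq1$. By~\cite{EP}, Section~2.2, the curve $X(pM)$ has a semistable model with a single smooth component above each supersingular point, namely the Drinfeld curve. So in this case $\gamma(K)$ is the genus of one component, the quotient of that curve by $K$.

\begin{rema}
{\rm For $K=\Gamma(p)$, formula~(\ref{tame}) gives the genus $p(p-1)/2$ of the Drinfeld curve. For a Cartan subgroup it gives $(p-1)/2$, the genus of the hyperelliptic components found in~\cite{EP}.

For $\mathfrak A_4$ and $p=103$ it gives $217$, whereas the equation in Section~5.2 of the arXiv version of~\cite{EP} defines a curve of genus $204$. The recipe used there takes as branch points only the orbits in $\PPP^1(\F_p)$. An orbit outside $\PPP^1(\F_p)$ with non-trivial isotropy is a branch point as well. Here there is one, with isotropy of order $2$, and it accounts for the difference.}
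\end{rema}

The next statement shows that $T(K)$ is never a disc, unless $K=G_p$.

\begin{coro}
\label{transitive}
Let $K\neq G_p$ be transitive, and write $\delta=\delta_L$. Then there is an $m\geq1$ such that $K\supseteq\Gamma(p^m)$ and $\nu=\delta p^m$. Moreover
$$
2\gamma(K)-1\geq\nu/p .
$$
\end{coro}

\begin{proof}
By transitivity $u_L$ does not depend on $L$. Call it $p^m$, so that $\nu=\delta p^m$. Then $K$ contains every unipotent matrix congruent to $1$ mod $p^m$. As $G_p$ is generated by unipotent matrices, $m\geq1$. For $x\in p^m\Z_p$ we have
$$
\begin{pmatrix}1+x&-x\\ x&1-x\end{pmatrix}
=\begin{pmatrix}1&0\\ \frac{x}{1+x}&1\end{pmatrix}
\begin{pmatrix}1+x&0\\ 0&\frac1{1+x}\end{pmatrix}
\begin{pmatrix}1&\frac{-x}{1+x}\\ 0&1\end{pmatrix},
$$
and the left-hand side is unipotent. So $K$ also contains the diagonal matrices of $\Gamma(p^m)$, and hence all of $\Gamma(p^m)$. Therefore $a(\psi)\leq m$ for all the characters in~(\ref{formula}). The right-hand side of that formula is then at least $2\delta p^m-(p+1)\delta p^{m-1}=(p-1)\nu/p$.
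\end{proof}

\section{Finiteness}

\begin{theo}
\label{finite}
There are only finitely many pairs $(H,p)$ such that $p$ divides the level of $H$ and $X_H$ has potentially good reduction at some place above $p$.
\end{theo}

\begin{coro}
Only finitely many modular curves $X_H$ have potentially good reduction everywhere.
\end{coro}

Besides the previous sections, the proof uses the fact that cusps and elliptic points are asymptotically negligible for congruence subgroups (see~\cite{FR}):
\begin{equation}
\label{asymptotic}
g(X_H)/[G:H]\longrightarrow1/12\qquad\text{as }[G:H]\to\infty .
\end{equation}
Since $G$ is topologically finitely generated, it has finitely many open subgroups of each index. So it is enough to bound $p$ and $[G:H]$.

\subsection{The prime-to-$p$ part}

\begin{propo}
\label{free}
Assume that $p$ divides the level of $H$ and that $X_H$ is good. Then $\cX_H$ has at most one free supersingular point, and $p$ and $n'$ are bounded by absolute constants.
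\end{propo}

\begin{proof}
Suppose there are two free points. If $K$ is transitive, both tubes have positive genus by Corollary~\ref{transitive}. If $K$ is not transitive, then either two Igusa components pass through both points, or a single one has two branches at each. So $\cG$ has a cycle. Both conclusions contradict Lemma~\ref{test}.

Let $f$ be the number of free points and $e$ the number of the other supersingular points. The group $H'/{\pm\Gamma(M)}$ has order $6V/n'$ and acts faithfully on $\cX(M)_k$. The quotient is the special fibre of the smooth model of $X_{H'}$, of genus $g'$ say. Counting orbits on the $S$ supersingular points, we get
$$
f+\frac e2\geq\sum_s\frac1{\#W_s}=\frac{(p-1)n'}{12}.
$$
On the other hand $2g(X(M))-2\leq V$, so Hurwitz's formula gives $2g'-2+e/2\leq n'/6$. (Wild ramification only strengthens this inequality.) Hence
$$
1\geq f\geq\frac{(p-1)n'}{12}-\Bigl(\frac{n'}6-2g'+2\Bigr).
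$$
By~(\ref{asymptotic}) the term in brackets is $o(n')$, independently of $p$. This bounds $n'$, and then $p$.
\end{proof}

\subsection{Level a power of $p$}

\begin{propo}
\label{ppart}
For each prime $p$, only finitely many open subgroups $K\subseteq G_p$ containing $-1$ have $X_K$ good.
\end{propo}

\begin{proof}
We first note that an Igusa component of $X_K$ has positive genus as soon as $\delta_L>p^2$. Indeed, the cyclic group $A_L$ then has an element of order $p^2$, and $\PGL_2(k)$ has none.

Suppose there is an infinite sequence of distinct groups $K_i$ as in the statement. After extracting a subsequence, we may assume that for each $m$ the group $K_i\Gamma(p^m)$ is eventually constant, equal to $K^{(m)}$ say. All the curves $X_{K^{(m)}}$ are good. Put $K_\infty=\bigcap_mK^{(m)}$, so that $K^{(m)}=K_\infty\Gamma(p^m)$. If $K_\infty$ were open, (G1) would bound the index of the $K_i$. So the Lie algebra $\mathfrak k$ of $K_\infty$ is a proper subalgebra of $\mathfrak{sl}_2(\Q_p)$.

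Call a line $L$ \emph{large} if $\chi_L(K_\infty\cap B_L)$ has index greater than $p^2$ (possibly infinite) in $\Z_p^\times$. By compactness, a large line gives an Igusa component of positive genus on $X_{K^{(m)}}$ for all large $m$. Also by compactness, two lines in distinct orbits of $K_\infty$ are in distinct orbits of $K^{(m)}$ for large $m$. By Lemma~\ref{test}, the large lines therefore form at most one orbit of $K_\infty$.

If $\dim\mathfrak k=2$, then $\mathfrak k$ is a Borel subalgebra, and after conjugation $K_\infty$ is upper triangular. A matrix $\left(\begin{smallmatrix}a&b\\0&1/a\end{smallmatrix}\right)$ fixing the line spanned by $(1,p^t)$ acts on it by $1/a=a+bp^t$, so that $a^2\equiv1$ mod $p^t$. For large $t$ these lines are large, and they lie in distinct orbits. This is a contradiction.

So $\dim\mathfrak k\leq1$. Then all lines but at most two have finite stabilizer, and hence are large. They lie in one orbit, which is compact and dense, so $K_\infty$ is transitive. For large $m$, the unique Igusa component $I$ of $X_{K^{(m)}}$ has positive genus, so $g(I)=g(X_{K^{(m)}})$ by Lemma~\ref{test}. Let $\nu$ be the index of $K^{(m)}$. The cover of $\cX(M)_k$ with group $A_L$ maps separably onto $I$, with degree $6V$. By Hurwitz's formula, Lemma~\ref{conductor} and Corollary~\ref{transitive},
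$$
2g(I)-2\leq\frac1{6V}\cdot\frac{(p+1)V}2\cdot\frac\nu p\leq\frac\nu8 .
$$
As $\nu$ tends to infinity with $m$, this contradicts~(\ref{asymptotic}).
\end{proof}

\subsection{Proof of Theorem~\ref{finite}}

Let $X_H$ be good, with $p$ dividing the level. By Proposition~\ref{free} we may fix $p$ and $R$. The curve $X_{K^+}$ is good, so by Proposition~\ref{ppart} we may also fix $K^+$. Since $[G:H]=n'[G_p:K]$, it remains to bound the order of $K^+/K$.

That group has a normal $p$-subgroup of index at most $\#\SL_2(\F_p)$. The inverse image $R_1$ of this subgroup in $R$ belongs to a finite list. Hence $R_1$ contains the subgroup $\Gamma(M)$ of $G^p$, for some fixed $M$ prime to $p$. We may take $M$ divisible by those of the primes $2$ and $3$ which differ from $p$. Then $\Gamma(M)$ is a product of pro-$\ell$ groups with $\ell\neq p$ and of perfect groups, so it has no non-trivial quotient of $p$-power order. It therefore maps trivially to $K^+/K$, whose order is thus at most $[G^p:\Gamma(M)]$. \hfill$\Box$

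\section{The exceptions at primes $p\geq11$}

\begin{theo}
\label{large}
Let $p\geq11$ divide the level of $H$. Assume that $X_H$ has genus at least $2$, and potentially good reduction at a place above $p$. Then one of the following holds.
\begin{itemize}
\item[{\rm(a)}] $p=19$, and $H$ is the inverse image of a subgroup $\mathfrak A_5$ of $\PSL_2(\F_{19})$. The genus is $2$.
\item[{\rm(b)}] $p=13$, and $H$ is the inverse image of a subgroup of $\PSL_2(\F_{13})$ which is either $\mathfrak A_4$ or dihedral of order $12$ or $14$. The curve is $X_{\mathfrak A_4}(13)$, $X_{\mathrm s}^+(13)$ or $X_{\mathrm{ns}}^+(13)$, of genus $3$.
\item[{\rm(c)}] $p=13$, the level of $H$ divides $156$ and is not $13$, and $X_H$ is an abelian cover of $X_0(13)$.
\end{itemize}
The curves in {\rm(a)} and {\rm(b)} have potentially good reduction everywhere, and case {\rm(c)} does occur.
\end{theo}

Until Section~\ref{examples} we assume that $H$ satisfies the hypotheses of the theorem. There are $\lfloor p/12\rfloor$ supersingular $j$-invariants other than $0$ and $1728$, and each gives $n'$ free points. By Proposition~\ref{free},
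$$
p\leq23,\qquad\text{and}\qquad n'=1\ \text{ if }p\geq13 .
$$
For $K\subseteq G_p$, we denote by $P$ its image in $\PSL_2(\F_p)$, and by $\mathfrak h$ the image of $K\cap\Gamma(p)$ in $\Gamma(p)/\Gamma(p^2)=\mathfrak{sl}_2(\F_p)$. The subspace $\mathfrak h$ is stable under $P$. By (G1), the subgroup $P$ is proper if $K\neq G_p$, and the subspace $\mathfrak h$ is proper if $K\not\supseteq\Gamma(p)$.

\subsection{The primes $11$, $17$, $19$ and $23$}

Here there are at least two supersingular points. As $\cG$ is a tree, there is only one Igusa component $I$, and it has one branch at each supersingular point $s$. So each $H_{\tilde s}$ is transitive on lines, and $r(K)$ divides every $\#W_s$. For $p\geq17$ some $W_s$ is trivial. For $p=11$, one of them has order dividing $2$ and another has order dividing $3$. Hence $K$ is transitive.

By Dickson's classification, $P$ is then one of the following:
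\begin{itemize}
\item a dihedral group of order $p+1$, for $p=11$, $19$ or $23$;
\item $\mathfrak A_4$ for $p=11$, or $\mathfrak S_4$ for $p=23$;
\item $\mathfrak A_5$, for $p=11$ or $19$.
\end{itemize}
(For $p=17$ the dihedral group of order $18$ is not transitive, since its involutions have fixed points.) All of these groups except $\mathfrak A_5$ are simply transitive on $\PPP^1(\F_p)$.

As $K$ is transitive on $\PPP^1(\Z/p^2\Z)$, whose cardinality is divisible by $p$, we have $\mathfrak h\neq0$. The three exceptional groups act irreducibly on $\mathfrak{sl}_2(\F_p)$. Hence $K\supseteq\Gamma(p)$ unless $P$ is dihedral.

In all cases $P$ has even order, so the image of $K$ mod $p$ contains $-1$. Also, $P$ is its own normalizer in $\PSL_2(\F_p)$. It follows that $K^+/K$ is a $p$-group. If $n'=1$ this group is a quotient of $G^p$, so it is trivial by (G2), and $H=K\times G^p$.

\medskip

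\noindent{\bf The case $p\geq17$.} The free tube has positive genus by Corollary~\ref{transitive}, so $I$ is rational. If $P$ were simply transitive, $I$ would dominate the coarse Igusa curve $\Ig(p)/\{\pm1\}$. That curve is a tame cyclic cover of the $j$-line with three branch points, of genus $3$ for $p=19$ and genus $5$ for $p=23$. So $p=19$ and $P=\mathfrak A_5$, which is case (a).

\medskip

\noindent{\bf The case $p=11$ and $n'>1$.} The supersingular invariants are $0$ and $1728$. The special fibre of $\cX_{H'}$ is a tame cover of the $j$-line, branched at most over $0$, $1728$ and $\infty$. Its free supersingular points are its ramified points over $0$ and $1728$. There is at most one of these, so the cover has exactly two branch points and is totally ramified over them. Hence there is one free point, and there are $n'+1\geq3$ supersingular points in all.

As before, $I$ is rational. It has separable degree $\delta$ over the special fibre of $\cX_{H'}$, and it is totally ramified at three points at least. Hurwitz's formula forces $\delta=1$. Then $P=\mathfrak A_5$, and~(\ref{tame}) gives $\gamma(K)=1$. So $g(X_H)=1$, which is excluded.

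\medskip

\noindent{\bf The case $p=11$ and $n'=1$.} The three groups $P$ give curves of level $11$ and genus at most $1$. So $K\not\supseteq\Gamma(11)$, and $P$ is dihedral. We may replace $K$ by $K\Gamma(11^2)$, as $X_K$ remains good. The space $\mathfrak h$ has dimension $1$ or $2$. In the first case $\nu=55\cdot11^2$, and $2\gamma(K)-1\geq605$ by Corollary~\ref{transitive}. In the second case $\nu=605$ and $\delta=5$, and~(\ref{formula}) gives $2\gamma(K)-1=115$.

Let $s$ be one of the two supersingular points. The group $W_s$ has order $w=2$ or $3$. Its fixed points on $T(K)$ correspond to the elliptic points of order $w$ of $X_K$; let $e_w$ be their number. The curve $X_{\mathrm{ns}}^+(11)$ has seven elliptic points of order $2$ and one of order $3$. The fibre of $X_K$ over each of them is the quotient of a torsor under $\mathfrak{sl}_2(\F_{11})/\mathfrak h$ by an affine map, whose linear part fixes at most a line. Hence $e_2\leq77$ and $e_3\leq11$.

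Since $w$ is prime to $p$, we can glue a disc equivariantly to the unique end of $T(K)$. This adds one fixed point. If $T_s$ had genus $0$, Hurwitz's formula would give
$$
2\gamma(K)=(w-1)(e_w-1)\leq76 .
$$
So both tubes have positive genus, contradicting Lemma~\ref{test}.

\subsection{The prime $13$}

Now there is a single supersingular point, above $j=5$, and it is free. We use Weinstein's theorem (\cite{We}, Theorem~1.0.1): for odd $p$, every supersingular component of a semistable model of $X(N)$ is, up to a purely inseparable morphism, a quotient of one of the curves
$$
\PPP^1,\qquad y^p-y=x^2,\qquad y^p+y=x^{p+1},\qquad xy^p-x^py=1 .
$$
For $p=13$ their genera are $0$, $6$, $78$ and $78$. By Hurwitz's formula, a supersingular component of any modular curve therefore has genus $78$ or at most $39$. If $X_K$ is good, the same must be true of $\gamma(K)$.

\begin{lem}
\label{thirteen}
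Let $K$ be a proper open subgroup of $G_{13}$ containing $-1$, with $X_K$ good. Then $K\supseteq\Gamma(13)$. Moreover, either $P$ has order divisible by $13$, or it is one of the three groups in {\rm(b)}.
\end{lem}

\begin{proof}
Assume first that $P$ has order prime to $13$. By~(\ref{tame}) the tube of $X_{K\Gamma(13)}$ contains a component of positive genus, and so does the tube of $X_K$. Hence all Igusa components of $X_K$ are rational. The sextic Igusa cover of the $j$-line is branched at $0$, $1728$ and $5$, and has genus $1$. The Igusa cover of degree $13$ has conductor $15$ at $j=5$ by~(\ref{wild}), so it has positive genus too. Thus $\delta_L\leq3$ for all $L$.

In particular, each of the $14$ points of $\PPP^1(\F_{13})$ has a non-trivial stabilizer in $P$. Apart from the groups in (b), the subgroups of $\PSL_2(\F_{13})$ of order prime to $13$ are cyclic, or dihedral of order $4$ or $6$. These have at most $8$ such points. So $P$ is as in (b).

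Suppose $\mathfrak h\neq\mathfrak{sl}_2(\F_{13})$, and replace $K$ by $K\Gamma(13^2)$. As $13\nmid\delta_L$, every line of $\F_{13}^2$ is an eigenline, with non-zero eigenvalue, of some element of $\mathfrak h$. So $\mathfrak h$ is a plane. Write $\mathfrak h=x^\perp$ for the trace form. The element $x$ is not nilpotent, because $P$ fixes no line. It is not split semisimple, because the elements of $x^\perp$ preserving an eigenline of $x$ would then be nilpotent. So $x$ spans a non-split Cartan subalgebra, and $P$ is dihedral of order $14$. Since $\mathfrak h$ is not a Borel subalgebra, it permutes transitively the lifts mod $13^2$ of each line. We get $\nu=1014$, $r(K)=2$ and $\delta_L=3$ for both orbits. Formula~(\ref{formula}) gives $\gamma(K)=81$, which is impossible.

Assume now that $13$ divides the order of $P$. We may suppose that $K\subseteq\Gamma_0(13)$. Let $\Pi$ be the pro-$13$ Sylow subgroup of $\Gamma_0(13)\subset G_{13}$. The map
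$$
\Pi\longrightarrow\F_{13}^2,\qquad\begin{pmatrix}a&b\\ c&d\end{pmatrix}\longmapsto(b,c/13)
$$
is its Frattini quotient, on which a diagonal matrix with entries $z$ and $z^{-1}$ acts by $(z^2,z^{-2})$. Suppose $K\not\supseteq\Pi$. Then $K\cap\Pi$ maps onto a line $\Lambda$, on which $b$ is non-zero. Let $\Pi_\Lambda$ be the inverse image of $\Lambda$ in $\Pi$. By the Schur--Zassenhaus theorem, after conjugation we have $K\subseteq\Pi_\Lambda Z$, where $Z$ is the stabilizer of $\Lambda$ in the diagonal group $\mu_{12}$.

If $\Lambda$ is the first axis, then $X_K$ dominates $X_0(13^2)\simeq X_{\mathrm s}(13)$, which is not good by the first part of the proof. Otherwise $Z=\mu_4$, and we may replace $K$ by $\Pi_\Lambda\mu_4$, of index $546$. As $\Lambda$ is neither axis, this group has the same two orbits on lines as $\Pi$, and $\delta_L=3$ for both. Formula~(\ref{formula}) gives $\gamma(K)=42$, which is again impossible. So $K\supseteq\Pi\supset\Gamma(13)$.
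\end{proof}

We return to $H$. As $\cG$ is a tree, $K$ and $K^+$ have the same orbits on lines. So $Q=K^+/K$ is a quotient of $K^+\cap B_L$, and hence an extension of a cyclic group by a $13$-group. It is also a quotient of $G^p$. By (G2), solvable quotients of $G^p$ have order prime to $13$. Thus $Q$ is cyclic of order dividing $12$, and $K^+\neq G_{13}$. We apply Lemma~\ref{thirteen} to $K^+$.

If $K^+$ has order divisible by $13$ mod $13$, then after conjugation $\Pi\subseteq K\subseteq K^+\subseteq\Gamma_0(13)$. So $H$ contains $\Pi\times[G^p,G^p]$, and $X_H$ is an abelian cover of $X_0(13)$ of level dividing $156$. The only such cover of level $13$ and positive genus is $X_1(13)$, which has two Igusa components of genus $1$. So we are in case (c).

Otherwise $K^+$ comes from one of the groups in (b). The table below shows that $X_{K^+}$ has an Igusa component $I_0$ with $\delta_L=3$, which therefore carries three cusps. The cover $X_H\to X_{K^+}$ has group $Q$. It is totally ramified at every cusp, because a unipotent generator of $G^p$ generates $Q$ by (G2). The component of $X_H$ above $I_0$ is thus a tame cover of degree $\#Q$, totally ramified at three points. It has to be rational, since the tube has positive genus by~(\ref{tame}). So $Q$ is trivial, and we are in case (b).

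\subsection{Examples}
\label{examples}

It remains to prove the last sentence of Theorem~\ref{large}. For the groups in (a) and (b), the usual genus formula and~(\ref{tame}) give the following values.

\begin{center}
\begin{tabular}{|c|c||c|c|c|c|}
\hline
$p$ & $P$ & index & $g(X_K)$ & the $\delta_L$ & $\gamma(K)$\\
\hline\hline
$13$ & dihedral of order $12$ & $91$ & $3$ & $1,\ 3,\ 3$ & $3$\\
\hline
$13$ & dihedral of order $14$ & $78$ & $3$ & $3,\ 3$ & $3$\\
\hline
$13$ & $\mathfrak A_4$ & $91$ & $3$ & $2,\ 2,\ 3$ & $3$\\
\hline
$19$ & $\mathfrak A_5$ & $57$ & $2$ & $3$ & $2$\\
\hline
\end{tabular}
\end{center}

In each case the Drinfeld component above the free point carries the whole genus, so the curve is good at $p$. It is good at all other primes by Igusa's theorem.

For case (c), let more generally $p$ be $5$, $7$ or $13$, and let $j_0$ be the unique supersingular invariant. Let $\theta\colon\Gamma_0(p)\to\mu_{p-1}\subseteq\mu_{12}$ be the Teichm\"uller character of the upper left entry. Let $\eta\colon G\to\mu_{12}$ be a surjective character. Both are odd, so $H=\ker(\theta\eta)\subset\Gamma_0(p)$ contains $-1$. The curve $X_H$ is a cyclic cover of $X_0(p)$ of degree $12$, with two Igusa components.

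The cover $\Ig(p)$ extracts a $(p-1)$-st root of the Hasse invariant $A$, and the cover defined by $\eta$ extracts a twelfth root of $\Delta$. We have $A^{12/(p-1)}=(j-j_0)\Delta$. On the two components of $X_0(p)_k$, the character $\theta$ restricts to the Igusa character and to its inverse. Hence, for a suitable choice of $\eta$, the two Igusa components of $X_H$ are
$$
y^{12}=j-j_0\qquad\text{and}\qquad y^{12}=(j-j_0)\,j^4\,(j-1728)^6 .
$$
The first is rational, and it shows that $\cX_H$ has only one supersingular point. Here $K$ is the pro-$p$ Sylow subgroup of $\Gamma_0(p)$, so $r(K)=2$, and $\gamma(K)=0$ by~(\ref{formula}). Therefore $\cG$ is a tree and the tube has genus $0$. So $X_H$ is good, and its reduction is the second curve above. That curve has genus $3$, $4$ and $7$ for $p=5$, $7$ and $13$ respectively. This completes the proof of Theorem~\ref{large}. \hfill$\Box$

\end{document}
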